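\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\Proof{\noindent{\bf Proof}\quad}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{{\cal A}}
\newcommand\cD{{\cal D}}
\newcommand\cH{{\cal H}}
\newcommand\cI{{\cal I}}
\newcommand\cK{{\cal K}}
\newcommand\cP{{\cal P}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\ka\kappa
\newcommand\la\lambda
\newcommand\om\omega
\newcommand\si\sigma
\newcommand\tha\theta
\newcommand\lan\langle
\newcommand\ran\rangle
\newcommand\wt\widetilde
\newcommand\sfs{\mathsf{s}}
\newcommand\bma{\begin{pmatrix}}
\newcommand\ema{\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

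\begin{document}

\title{A nonsymmetric ($q$-)Askey scheme in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koornwinder and Bouzeffour predicted that all limit transitions in the ($q$-)Askey scheme have nonsymmetric counterparts. We prove this, in $n$ variables for every $n$. The nonsymmetric Koornwinder polynomials are written as polynomials with values in $(\CC^2)^{\otimes n}$, and parameters are found on which their Dunkl-Cherednik operators depend polynomially. Each family of the scheme comes from a point of this parameter space, and each arrow lifts to it. The limit polynomials form a basis and are biorthogonal for an explicit matrix weight. For generic coupling constant the limits of the double affine Hecke algebra have a common Poincar\'e-Birkhoff-Witt basis. Limits to functions of ($q$-)Bessel type are lifted as well.
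\end{abstract}

\section{Introduction}
The classical orthogonal polynomials are arranged in the Askey scheme and its $q$-analogue \cite{KLS}, with the Askey-Wilson polynomials at the top and with arrows standing for limit transitions. In $n$ variables there is a similar picture \cite{SK}, \cite{vD}, headed by the Koornwinder polynomials \cite{K92}. At the top a finer theory is available. Noumi \cite{N} and Sahi \cite{S1} extended Cherednik's double affine Hecke algebra to type $(C_n^\vee,C_n)$, and this gives a basis of nonsymmetric Laurent polynomials which diagonalizes $n$ commuting difference-reflection operators. It is not evident that this theory descends along the arrows. Most arrows rescale or translate the variable $z+z^{-1}$, and the Laurent polynomials may then have linearly dependent limits.

For $n=1$ Koornwinder and Bouzeffour \cite{KB} overcame this for the limit to little $q$-Jacobi polynomials by passing to vectors with two components. They expected that every arrow of the scheme, and also the limits to ($q$-)Bessel functions, would have a nonsymmetric version, and they left the limit algebras for later study. Mazzocco \cite{M1}, \cite{M2} then introduced confluent Cherednik algebras of rank one and treated the continuous dual $q$-Hahn polynomials and their special cases. Koornwinder and Mazzocco \cite{KM} added the big $q$-Jacobi case, for which they rescaled the second component of the vector. In several variables there are nonsymmetric Jacobi polynomials \cite{O}, nonsymmetric Wilson polynomials \cite{G}, nonsymmetric Hermite and Laguerre polynomials \cite{BF}, and limits in which the Hecke parameters tend to $0$ or $\infty$ \cite{OS}. Other vector forms of nonsymmetric Macdonald polynomials are given by Schl\"osser \cite{Sch}. As far as we know, the published results on limits concern particular families, each with its own computation, even for $n=1$.

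In this paper all families and all arrows are treated at once, for every $n$. We use the $n$th tensor power of the vector form of \cite{KB}, with the rescaling of \cite{KM} built into the parameters. The main step is Theorem \ref{thm:poly}: in suitable parameters the Dunkl-Cherednik operators have no singularities at all. The idea of turning arrows into continuity on a parameter space was pursued for the symmetric polynomials in one variable by Koornwinder \cite{K09}, \cite{K21}. Our parameters are different. They come from the equation of hypergeometric type on a lattice \cite{NSU}, where the lattice is viewed as a conic as in Magnus \cite{Mag}.

The first application is Theorem \ref{thm:arrows}, which confirms the expectation of \cite{KB} about the arrows. Along each of them the nonsymmetric polynomials converge to a basis of joint eigenfunctions of commuting limit operators. Next we obtain biorthogonality relations (Theorem \ref{thm:orth}) and a description of the limit algebras (Theorem \ref{thm:pbw}). After an explicit example we finish with limits which leave the scheme (Theorem \ref{thm:bessel}).

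Two of these results carry a genericity assumption. Theorem \ref{thm:pbw} excludes countably many values of the coupling constant between the variables. Theorem \ref{thm:bessel} starts from a given symmetric limit and excludes a hypersurface of spectral values. Positivity of the bilinear forms is not studied in general, and limits $q\to-1$ are not considered.

\bigskip\noindent
{\bf Conventions}\quad
For the polynomials $D,\si,\tau,u,v,w$ a subscript $k$ denotes the coefficient of $x^k$, and a prime denotes $d/dx$. The group of signed permutations of $n$ letters is $W$. For $\la\in\ZZ^n$ put $|\la|:=\sum_i|\la_i|$. If $A$ acts on $V$, then $A^{(i)}$ is $A$ acting on the $i$th factor of $V^{\otimes n}$. Convergence of polynomials of bounded degree is coefficientwise, and operators converge if they do so on each polynomial.

\section{The symmetric scheme}\label{sec:sym}
Let $\ep,\ga,\ka,\wt\ga$ satisfy $\ga^2=1+\ep^2$ and $\wt\ga^2=1+\ka^2\ep^2$, and put
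\[
q^{\pm1/2}:=\ga\pm\ep,\qquad t^{\pm1/2}:=\wt\ga\pm\ka\ep,\qquad
[\tha]:=\frac{\tha-\tha^{-1}}{2\ep}\,.
\]
Here $\tha$ is a formal monomial in $q^{\pm1/2},t^{\pm1/2}$. Since $\tha\equiv\tha^{-1}$ modulo $\ep$, the quotient $[\tha]$ is a polynomial in $\ep,\ga,\ka,\wt\ga$. For $\ep=0$, $\ga=\wt\ga=1$ we have $[q^{j/2}t^{l/2}]=j+l\ka$. This corresponds to the limit $q\to1$ with $t=q^\ka$.

A {\em datum} $\de$ consists of these four complex numbers and of three polynomials
\[
D=\ep^2x^2+D_1x+D_0,\qquad \si=\si_2x^2+\si_1x+\si_0,\qquad \tau=\tau_1x+\tau_0.
\]
On the conic $y^2=D(x)$ define, for monomials $\tha$ in $q^{\pm1},t^{\pm1}$,
\[
x\lan\tha\ran:=x+[\tha^{1/2}]^2D'(x)+[\tha]\,y,\qquad
(\nabla^\pm g)(x,y):=\frac{g(x\lan q^{\pm1}\ran)-g(x)}{x\lan q^{\pm1}\ran-x}\,.
\]
If $D=\ep^2((x-x_*)^2-4\rho^2)$ with $\ep\rho\ne0$, then the conic is parametrized by
\begin{equation}
x=x_*+\rho(z+z^{-1}),\qquad y=\ep\rho(z-z^{-1}),
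\label{z}
\end{equation}
and $x\lan\tha\ran$ is the value of $x$ at $\tha z$. On symmetric polynomials in $x_1,\ldots,x_n$ consider the operator
\begin{equation}
L:=\sum_{i=1}^n\sum_\pm\frac{\si(x_i)\pm\tau(x_i)y_i}{\pm2y_i}\,
\prod_{j\ne i}\frac{x_i\lan t^{\pm1}\ran-x_j}{x_i-x_j}\;\nabla_i^\pm.
\label{L}
\end{equation}
The denominators cancel by symmetry, so $L$ preserves symmetric polynomials and depends polynomially on $\de$. Put
\[
\om_\pm:=q^{\mp1/2}(\si_2\pm\ep\tau_1),\qquad
\om:=\tfrac12(\om_++\om_-)=\ga\si_2-\ep^2\tau_1.
\]
If \eqref{z} holds and $\si+\tau y$ is a constant multiple of $z^{-2}(1-az)(1-bz)(1-cz)(1-dz)$, then $L$ is $\om_-t^{1-n}/(4\ep^2)$ times Koornwinder's operator as given in \cite[\S2.1]{S1}.

For $n=1$ the operator \eqref{L} is the operator of hypergeometric type of \cite[Ch.~3]{NSU}. The $q$-quadratic, $q$-linear, quadratic and linear lattices correspond to $D$ having two simple zeros, a double zero, degree one and degree zero. For $D=0$, $\ga=1$ we get $\si\,d^2/dx^2+\tau\,d/dx$. So each family in \cite[Ch.~9, 14]{KLS} has a datum. The corresponding family in $n$ variables consists of the eigenfunctions
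\begin{equation}
P_\mu=\mathsf m_\mu+\sum_{\nu<\mu}c_{\mu\nu}\,\mathsf m_\nu
\label{P}
\end{equation}
of \eqref{L}. Here $\mathsf m_\mu$ is the monomial symmetric polynomial in the $x_i$, and partitions are ordered by their partial sums.

We call $\de$ {\em nondegenerate} if
\[
\Res(\de):=\si_2\tau_0^2-\si_1\tau_0\tau_1+\si_0\tau_1^2\ne0.
\]
The families of the scheme have this property. Indeed, for $n=1$ their eigenvalues $\tau_1$ and $2\ga(\si_2+\ga\tau_1)$ in degrees 1 and 2 are nonzero. Translate $x$ such that $\tau_0=0$. The normalized moment functional annihilates $Lx=\tau$ and $Lx^2=2\ga\si+(2x+D')\tau$. Hence $\Res(\de)=-\tau_1^2(\si_2+\ga\tau_1)h_1$, where $h_1\ne0$ is the quadratic norm of $P_1$.

By an {\em arrow} we mean any sequence of data $\de^{(j)}$ which converges to a nondegenerate datum. The limit relations of \cite{KLS} are arrows, once their affine substitution in $x$ has been made. In each of them $q>0$ is fixed or tends to 1, and the substitution shows that the lattice, that is $D$, tends to that of the target. Convergence of $(\si,\tau)$ up to a factor then follows by compactness, because $\ga$, $D$ and the limits $P_1,P_2,P_3$ determine $(\si,\tau)$ up to a factor. (Since $\tau$ is a multiple of $P_1$, two independent solutions would give one with $\tau=0$. Then $\si$ would be a multiple of $P_2$ and a divisor of $P_3$, which is impossible for orthogonal polynomials.) In $n$ variables one also lets $\ka$ and $\wt\ga$ converge.

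\section{Nonsymmetric Koornwinder polynomials}\label{sec:NK}
In this section $a,b,c,d,q,t$ are indeterminates. On Laurent polynomials in $z_1,\ldots,z_n$ let $\sfs_0$ be the substitution $z_1\mapsto q/z_1$, let $\sfs_n$ be $z_n\mapsto1/z_n$, and let $\sfs_i$ ($0<i<n$) exchange $z_i$ and $z_{i+1}$. Put
\begin{align*}
T_0&:=1-\frac q{cd}\,\frac{(1-c/z_1)(1-d/z_1)}{1-q/z_1^2}\,(\sfs_0-1),\\
T_i&:=t^{1/2}+\frac{t^{1/2}z_i-t^{-1/2}z_{i+1}}{z_i-z_{i+1}}\,(\sfs_i-1)\qquad(0<i<n),\\
T_n&:=1-\frac1{ab}\,\frac{(1-az_n)(1-bz_n)}{1-z_n^2}\,(\sfs_n-1).
\end{align*}
These are the operators \cite[(13)]{S1}, with $T_0$ and $T_n$ scaled such that they fix the constants. Together with the $z_i^{\pm1}$ they generate the {\em double affine Hecke algebra} of type $(C_n^\vee,C_n)$. For $0<i<n$ we have
\begin{equation}
T_i-T_i^{-1}=t^{1/2}-t^{-1/2},\qquad T_iz_i=z_{i+1}T_i^{-1}.
\label{Tz}
\end{equation}
The Dunkl-Cherednik operators are given by
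\[
Y_n:=T_nGT_0G^{-1},\qquad Y_i:=T_iY_{i+1}T_i,\qquad\mbox{where }G:=T_{n-1}\cdots T_1.
\]

For $\la\in\ZZ^n$ list the indices by decreasing $|\la_i|$. In case of a tie take first those with $\la_i\ge0$ from left to right, and then the others from right to left. Let $l_i(\la)$ be the number of indices listed after $i$, and put $\tha_i(\la):=q^{|\la_i|}t^{l_i(\la)}$. We will use the following known results.

\medskip\noindent
(A)\quad(See \cite[\S\S2, 5, 6]{S1}.)
The $Y_i$ commute. There are {\em nonsymmetric Koornwinder polynomials} $E_\la$ on which $Y_i$ has eigenvalue $\tha_i(\la)$ if $\la_i\ge0$, and $q(abcd\,\tha_i(\la))^{-1}$ if $\la_i<0$. The $E_\la$ with $|\la|\le k$ have the same span as the $z^\la$ with $|\la|\le k$. The Koornwinder polynomial $P_\mu$ is a linear combination of the $E_\la$ with $\la\in W\mu$.

\medskip\noindent
(B)\quad(See \cite[Corollary 3.4]{S1} and the Bernstein-Lusztig relations in \cite[\S3]{St}.)
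The elements $z^\al T_\pi Y^\be$ ($\al,\be\in\ZZ^n$, $\pi\in W$) are a basis of the algebra. The spans of the $z^\al T_\pi$ with $|\al|\le k$ form a multiplicative filtration, and so do the spans of the $T_\pi Y^\be$ with $|\be|\le k$. If $1\le i\le n$ and $\sfs_i\la\ne\la$, then $T_i$ preserves the span of $E_\la$ and $E_{\sfs_i\la}$. For $i<n$ the coefficient of $E_\la$ in $T_iE_\la$ is the eigenvalue of $(t^{1/2}-t^{-1/2})/(1-Y_{i+1}/Y_i)$ on $E_\la$.

\medskip\noindent
(C)\quad(See \cite{S2}, \cite{St}, and \cite{NS} for $n=1$.)
Let $\cI$ be the functional on symmetric Laurent polynomials with $\cI(P_\mu)=\de_{\mu,0}$, that is, the normalized Koornwinder integral. Let $E_\mu^*$ arise from $E_\mu$ by inverting all variables and parameters. Then $\cI\big(\sum_{\pi\in W}\pi({\cal C}E_\la E_\mu^*)\big)=0$ for $\la\ne\mu$, where
\[
{\cal C}:=\prod_i\frac{(1-a/z_i)(1-b/z_i)}{1-z_i^{-2}}\,
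\prod_{i<j}\frac{(1-tz_j/z_i)(1-t/(z_iz_j))}{(1-z_j/z_i)(1-1/(z_iz_j))}\,.
\]

\section{The vector-valued form}\label{sec:vec}
The nonsymmetric theory splits $a,b,c,d$ into two pairs, so it factorizes $\si+\tau y$. We choose parameters which record such a factorization. Let $\cA_0$ be the polynomial ring over $\CC$ in
\[
r_+,\ r_-,\ s_+,\ s_-,\ u_0,\ w_0,\ w_1,\ \tau_0,\ \tau_1,\ \ka.
\]
Define $u_1,\ep,m,w_2$ by
\begin{equation}
\bma u_1+\ep&m\\-w_2&u_1-\ep\ema=\bma r_+\\s_-\ema\bma s_+&r_-\ema,
\label{rank1}
\end{equation}
and put $u:=u_1x+u_0$, $w:=w_2x^2+w_1x+w_0$ and
\begin{equation}
D:=u^2+mw,\qquad \si:=w+u\tau,\qquad v:=m\tau-u.
\label{data}
\end{equation}
The coefficient of $x^2$ in $D$ is $\ep^2$, and on the conic
\begin{equation}
(u+y)(v+y)=m(\si+\tau y),\qquad D-v^2=m(\si-v\tau).
\label{fact}
\end{equation}
Let $\cA$ be $\cA_0$ with $\ga$ and $\wt\ga$ adjoined. It is a domain which is free of rank 4 over $\cA_0$. Let $\cK$ be its field of fractions and $\cP$ its set of complex points. Each $p\in\cP$ gives a datum $\de$ by \eqref{data}, and we call $p$ a {\em lift} of $\de$.

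Let $V:=\cA[x]^2$, with standard basis written as $1,e$. On $V$ put
\[
J:=\bma1&0\\0&-1\ema,\qquad N:=\bma0&w\\1&0\ema,\qquad
y:=\bma-u&r_-w\\r_+&u\ema.
\]
Then $y^2=D$. We embed $R:=\cA[x,y]/(y^2-D)$ in $V$ by $f\mapsto f\cdot1$, so $u+y=r_+e$. The two modules coincide once $m$ is inverted. If $f\in R$ is written as $f_1(x)+f_2(x)(u+y)$, then
\begin{equation}
f_1=\sum_\pm\frac{\pm y-u}{\pm2y}\,f(x,\pm y),\qquad
f_2=\sum_\pm\frac{f(x,\pm y)}{\pm2y}\,.
\label{comp}
\end{equation}
The elements of $V_n:=V^{\otimes n}$ (over $\cA$) are polynomials in $x_1,\ldots,x_n$ with $2^n$ components. Scalar polynomials are identified with multiples of $1\otimes\cdots\otimes1$. Give $x$ and $e$ degree 1, and let $F_k\subset V_n$ consist of the elements of degree $\le k$.

Suppose that $\ep m(u_1^2-\ep^2)(v_1^2-\ep^2)\ne0$ at $p$ and that $D$ has distinct zeros. Then \eqref{z} identifies $V_n$ at $p$ with the Laurent polynomials, and $F_k$ with the span of the $z^\la$ with $|\la|\le k$. Define $a,b,c,d$ by
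\begin{equation}
\begin{split}
u+y&=\rho(u_1-\ep)\,z^{-1}(1-az)(1-bz),\\
v+y&=\rho(v_1-\ep)\,z^{-1}(1-cz)(1-dz).
\end{split}
\label{abcd}
\end{equation}
So $ab=(u_1+\ep)/(u_1-\ep)$, $cd=(v_1+\ep)/(v_1-\ep)$ and $abcd=q\om_+/\om_-$. For $n=1$ this is the vector form of \cite[\S4]{KB}, up to a factor in the second component. All nonzero $a,b,c,d,q,t$ with $ab,cd,q\ne1$ occur: take $x=z+z^{-1}$, solve \eqref{abcd} for $u$ and $v$, and put $r_\pm=1$, $s_\pm=u_1\pm\ep$, $\tau=u+v$, $w=D-u^2$. Hence, when \eqref{z} and \eqref{abcd} are read over the algebraic closure $\overline\cK$, the six parameters are algebraically independent and section \ref{sec:NK} applies. An identity obtained over $\overline\cK$ holds at each point of $\cP$ where its terms have no pole.

We now rewrite the operators. For $0<i<n$ the reflection $\sfs_i$ exchanges two tensor factors, and
\begin{equation}
T_i=t^{1/2}+\Big(\wt\ga+\ka\,\frac{y_i+y_{i+1}}{x_i-x_{i+1}}\Big)(\sfs_i-1).
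\label{Ti}
\end{equation}
At $x_i=x_{i+1}$ the vector $(\sfs_i-1)f$ is antisymmetric in two factors $\CC^2$, and $y_i+y_{i+1}$ acts on such vectors by the trace of $y$, which is 0. So $T_i$ and $T_i^{-1}=T_i-2\ka\ep$ preserve $V_n$.

In one variable $\sfs_0x=x+D'-2\ga y$. The operator $\partial:=(x-\sfs_0x)^{-1}(1-\sfs_0)$ satisfies
\[
\partial x=1,\qquad\partial y=\ga,\qquad\partial^2=0,\qquad
\partial(fg)=(\partial f)g+(\sfs_0f)\,\partial g.
\]
So $\sfs_0$ and $\partial$ preserve $R$. Put
\begin{gather*}
\psi:=v-y,\qquad B:=2\psi\partial+\ga-v_1,\qquad
k_\pm:=q^{\mp1/2}(v_1\pm\ep),\\
K^\pm:=u_1\pm\ep J,\qquad
K_0^\pm:=k_\pm\pm2\ep\psi\partial=\ga v_1-\ep^2\pm\ep B.
\end{gather*}
Then $B^2=(\ga-v_1)^2$ and $(u_1\pm\ep)k_\pm=m\om_\pm$. Substitution of \eqref{z} and \eqref{abcd} gives $K^{\pm(n)}=(u_1\pm\ep)T_n^{\pm1}$ and $K_0^{\pm(1)}=k_\pm T_0^{\pm1}$. Therefore the operators $Y_i^\pm:=\om_\pm Y_i^{\pm1}$ are
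\begin{equation}
\begin{gathered}
Y_n^+=m^{-1}K^{+(n)}GK_0^{+(1)}G^{-1},\qquad
Y_n^-=m^{-1}GK_0^{-(1)}G^{-1}K^{-(n)},\\
Y_i^\pm=T_i^{\pm1}Y_{i+1}^\pm T_i^{\pm1}.
\end{gathered}
\label{Ypm}
\end{equation}
Instead of the $Y_i$ we will use the commuting operators
\begin{equation}
\xi_i:=\frac{Y_i^++Y_i^--2\om}{4\ep^2}\,,\qquad
\eta_i:=\frac{Y_i^+-Y_i^-}{2\ep}\,.
\label{xieta}
\end{equation}
By (A) their eigenvalues on $E_\la$ are
\begin{equation}
\xi_i(\la)=[\tha^{1/2}]\,\phi(\tha^{1/2}),\qquad
\eta_i(\la)=\pm\phi(\tha),\qquad
\phi(\tha):=\frac{\om_+\tha-\om_-\tha^{-1}}{2\ep}\,,
\label{eig}
\end{equation}
where $\tha=\tha_i(\la)$ and the sign is $+$ precisely if $\la_i\ge0$. Like $[\tha]$, the quotient $\phi(\tha)$ is a polynomial in the datum.

From here on $J$, $N$ and diagonal $2\times2$ matrices act on the last tensor factor. Put $\wt B:=GB^{(1)}G^{-1}$ and define $M$ by
\begin{equation}
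\wt B-J\wt BJ=4\diag(r_-,r_+)\,M.
\label{M}
\end{equation}
Multiplying out \eqref{Ypm} gives
\begin{align}
4m\xi_n&=J\wt B+\wt BJ-2(\ga-v_1),\label{xin}\\
\eta_n&=(\ga\tau_1-\si_2+2u_1\xi_n)J+2\diag(s_+,s_-)\,M.\label{etan}
\end{align}
Since $J^2$ and $\wt B^2$ are scalars, $\xi_n$ commutes with $J$, $\wt B$ and $M$. Moreover $\wt B=(\ga-v_1+2m\xi_n)J+2\diag(r_-,r_+)M$, and squaring this yields the second of the relations
\begin{equation}
JM=-MJ,\qquad M^2=-\xi_n(m\xi_n+\ga-v_1).
\label{M2}
\end{equation}
With $S:=T_i-\ka\ep$ we have $T_i^{\pm1}=S\pm\ka\ep$ and $S^2=\wt\ga^2$. So the last formula of \eqref{Ypm} becomes
\begin{equation}
\begin{split}
\xi_i&=S\xi_{i+1}S+\ka^2\ep^2\xi_{i+1}+\ka^2\om+\tfrac12\ka(S\eta_{i+1}+\eta_{i+1}S),\\
\eta_i&=S\eta_{i+1}S+\ka^2\ep^2\eta_{i+1}+2\ka\om S+2\ka\ep^2(S\xi_{i+1}+\xi_{i+1}S).
\end{split}
\label{rec}
\end{equation}

For $n=1$ apply \eqref{comp} to $\psi\partial g=\psi\nabla^-g$, where $g\in\cA[x]$. This gives
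\begin{equation}
\xi_1=\bma L&0\\0&\wt L\ema,\qquad M=\bma0&\cD^*\\-\cD&0\ema,\qquad
\cD=\sum_\pm\frac{v\pm y}{\pm2y}\,\nabla^\pm,
\label{n=1}
\end{equation}
by which $\wt L$ and $\cD^*$ are defined. Up to factors, $\cD$ and $\cD^*$ are the shift operators $Y_{21}$ and $Y_{12}$ of \cite[\S4]{KB}.

\section{Polynomial dependence on the parameters}
The definitions \eqref{Ypm}, \eqref{xieta} and \eqref{M} involve division by $r_+$, $r_-$ and $\ep$, and the lower families need points where these vanish. For instance, all three vanish at every lift of the Hermite datum. However, the singularities are only apparent.

\begin{theorem}\label{thm:poly}
The operators $\xi_i$, $\eta_i$ and $M$ map $V_n$ into itself. So their matrix coefficients are polynomial functions on $\cP$.
\end{theorem}

\Proof
We will repeatedly use that $\cA[1/f]\cap\cA[1/g]=\cA$ for coprime $f,g\in\cA_0$. This holds because $\cA$ is free over the polynomial ring $\cA_0$. Since $B$ preserves $R$, formulas \eqref{Ypm} and \eqref{M}--\eqref{rec} show that $Y_i^\pm$, $\xi_i$, $\eta_i$ and $M$ preserve $V_n[1/m]$. Put
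\[
U:=\diag(r_-,r_+)^{-1}GK_0^{+(1)}G^{-1},\qquad\mbox{so that}\quad 4\ep M=U-JUJ.
\]
As $\ep$ and $m$ are coprime, it suffices to show that $Y_n^+$, $Y_n^-$ and $U$ preserve $V_n$.

First consider one variable, and introduce the intermediate module $V':=\diag(r_-,r_+)V$. We claim that
\begin{equation}
K^-V\subset V',\qquad K_0^+V\subset V',\qquad K^+V'\subset mV,\qquad K_0^-V'\subset mV.
\label{incl}
\end{equation}
For $K^\pm=\diag(r_\pm s_\pm,r_\mp s_\mp)$ this is clear. For $K_0^\pm$ note that $\psi=m\tau-r_+e$, whence
\[
R=\cA[x]\oplus\cA[x]\psi,\qquad V=\cA[x]\oplus\cA[x]r_+^{-1}\psi,\qquad
V'=r_-\cA[x]\oplus\cA[x]\psi.
\]
By \eqref{fact} we have, modulo $mR$,
\[
\psi^2\equiv2v\psi,\qquad\psi y\equiv-v\psi,\qquad D'\equiv2v_1v,\qquad v_1^2\equiv\ep^2.
\]
The first congruence gives $\psi R\subset\cA[x]\psi+mR$. Hence $\psi R\subset V'$ and $r_-\psi R\subset mV$. Also $r_-R\subset V'$. Since $\sfs_0\psi=\psi-(v_1-\ga)(2\ga y-D')$, the congruences further give
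\[
\psi\,\sfs_0\psi\equiv2v\psi\,(1+v_1^2-\ga^2)\equiv0.
\]
Now use $k_--k_+=2\ep(v_1-\ga)$. For $g\in\cA[x]$ we find
\begin{align*}
K_0^\pm g&=k_\pm g\pm2\ep\psi\,\partial g\;\in\;k_\pm g+\psi R,\\
K_0^\pm(\psi g)&=k_\mp\psi g\pm2\ep\psi(\sfs_0\psi)\,\partial g\;\in\;k_\mp\psi g+mR.
\end{align*}
Finally $k_\pm=q^{\mp1/2}r_\mp(r_\pm\tau_1-s_\mp)$ is divisible by $r_\mp$. So $K_0^+$ sends $g$ and $r_+^{-1}\psi g$ into $V'$, and $K_0^-$ sends $r_-g$ and $\psi g$ into $mV$. This proves \eqref{incl}.

Next we move $V'$ from the first tensor factor to the last. Consider
\[
Z:=D'+2\ep y=\diag(r_-,r_+)\bma2s_-u+r_+w'&2\ep w\\2\ep&2s_+u+r_-w'\ema.
\]
Its determinant is the discriminant of $D$. So the determinant $\Delta$ of the last matrix does not depend on $x$ and lies in $\cA_0$. For $u_0=0$ evaluation at $x=0$ gives $\Delta=mw_1^2-4\ep^2w_0$. Hence $\Delta$ is coprime to $m$. After inverting $\Delta$ we have $V'=ZV$. In the coordinate \eqref{z} we have $Z=4\ep^2\rho z$, so \eqref{Tz} yields
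\[
GZ^{(1)}=Z^{(n)}T_{n-1}^{-1}\cdots T_1^{-1}.
\]
Thus, over $\cA[1/\Delta]$, the operator $G$ maps $V'\otimes V^{\otimes(n-1)}$ onto $V^{\otimes(n-1)}\otimes V'$. By \eqref{Ypm} and \eqref{incl} the operators $Y_n^\pm$ and $U$ therefore preserve $V_n[1/\Delta]$. They also preserve $V_n[1/m]$, so they preserve $V_n$.\qed

\section{From nonsymmetric Koornwinder to the other families}
By Theorem \ref{thm:poly} each $p\in\cP$ gives commuting operators $\xi_i,\eta_i$ on the space $V_n(p)$ of polynomials with values in $(\CC^2)^{\otimes n}$. They preserve each $F_k$. We call a datum, and also its lifts, {\em regular} if the eigenvalues \eqref{eig} separate the points $\la\in\ZZ^n$. This is a mild condition.

\begin{proposition}
Let $\ep$ be real, $\ga,\wt\ga>0$ and $\ka\ge0$. Assume that
\begin{equation}
\phi(q^{j/2}t^{l/2})\ne0\qquad(j=1,2,\ldots;\ l=0,1,\ldots,2n-2).
\label{nonres}
\end{equation}
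Then the datum is regular.
\end{proposition}

In the Koornwinder case \eqref{nonres} says that $abcd\,q^{j-1}t^l\ne1$. For $q=1$ it says that $\tau_1+(j-1+l\ka)\si_2\ne0$.

\medskip
\Proof
Write $t=q^g$ with $g\ge0$, where $g:=\ka$ if $\ep=0$, and put $\ell_i(\la):=|\la_i|+g\,l_i(\la)$. The values of $[\tha]$ and $\phi(\tha)$ at $\tha=q^jt^l$ depend only on $j+gl$, and $[\tha]=0$ only if $j+gl=0$. Suppose that $\la$ and $\mu$ have the same eigenvalues. With $\tha=\tha_i(\la)$ and $\tha'=\tha_i(\mu)$ we have
\[
0=\xi_i(\la)-\xi_i(\mu)=[(\tha/\tha')^{1/2}]\,\phi\big((\tha\tha')^{1/2}\big).
\]
If $\la_i,\mu_i$ are not both zero, then \eqref{nonres} gives $\ell_i(\la)=\ell_i(\mu)$ and $\phi(\tha)=\phi(\tha')\ne0$, so the signs in \eqref{eig} agree. If both are zero, then $\phi(\tha)=\phi(\tha')$, and together with the displayed equation this again gives $\ell_i(\la)=\ell_i(\mu)$, because $(\si_2,\tau_1)\ne(0,0)$. In decreasing order the $\ell_i(\la)$ are the numbers $\la_j^++g(n-j)$, where $\la^+$ is the partition in $W\la$. So they determine $\la^+$, and next each $|\la_i|$. Hence $\la=\mu$.\qed

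\begin{proposition}\label{prop:E}
Let $p$ be regular.\\
{\rm(a)}\quad For each $\la\in\ZZ^n$ there is a nonzero $E_\la(p)\in V_n(p)$, unique up to a factor, on which $\xi_i$ and $\eta_i$ have the eigenvalues \eqref{eig}. The $E_\la(p)$ with $|\la|\le k$ are a basis of $F_k$.\\
{\rm(b)}\quad $E_\la(p)$ is the value at $p$ of a joint eigenfunction which depends holomorphically on the point of $\cP$ in a neighbourhood of $p$.\\
{\rm(c)}\quad For each partition $\mu$ the span of the $E_\la(p)$ with $\la\in W\mu$ contains an eigenfunction $P_\mu$ of $L$ of the form \eqref{P}.
\end{proposition}

\Proof
Choose a linear combination $H$ of the $\xi_i,\eta_i$ whose eigenvalues $H(\la)$ ($|\la|\le k$) are distinct at $p$. The operators
\[
\Pi_\la:=\prod_{|\mu|\le k,\ \mu\ne\la}\frac{H-H(\mu)}{H(\la)-H(\mu)}
\]
on $F_k$ have no pole at $p$. By (A), over $\overline\cK$ they are mutually orthogonal idempotents of trace 1 with sum 1, and $\xi_i\Pi_\la=\xi_i(\la)\Pi_\la$, $\eta_i\Pi_\la=\eta_i(\la)\Pi_\la$. These identities persist at and near $p$, which proves (a) and (b). For (c) take $P_\mu:=\sum_{\la\in W\mu}\Pi_\la\mathsf m_\mu$. Over $\overline\cK$ this is a multiple of the Koornwinder polynomial, so it has the form \eqref{P} and it is an eigenfunction of $L$. Both properties persist at $p$.\qed

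\bigskip
We call the $E_\la(p)$ the {\em nonsymmetric polynomials} of the lift $p$. For $n=1$, by \eqref{n=1}, the components of $E_{\pm k}(p)$ are multiples of $P_k$ and of an eigenfunction of $\wt L$ of degree $k-1$, as in \cite{KB}. For a finite family one only needs that the $\la$ with $|\la|\le k$ are separated, and then the proof applies to $F_k$.

A lift can be {\em rescaled} by multiplying $s_+,r_-$ by a constant $C\ne0$ and $r_+,s_-$ by $C^{-1}$. This keeps the datum fixed and replaces $e$ by $Ce$. So it only conjugates the $\xi_i,\eta_i$ by a constant diagonal matrix. We can now prove the main result.

\begin{theorem}\label{thm:arrows}
Let $n\ge1$ and let $\de^{(j)}\to\de$ be an arrow.\\
{\rm(a)}\quad For large $j$ there are lifts $p^{(j)}$ of $\de^{(j)}$ which converge to a lift $p$ of $\de$.\\
{\rm(b)}\quad For arbitrary lifts $p^{(j)}$ the pairs $(m,u)$ are bounded. Along each subsequence on which they converge, the $p^{(j)}$ converge after rescaling to a lift $p$ of $\de$.\\
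{\rm(c)}\quad In both cases the operators $\xi_i,\eta_i$ converge. If $\de$ is regular then, with suitable normalization,
\[
\lim_{j\to\infty}E_\la(p^{(j)})=E_\la(p)\qquad(\la\in\ZZ^n),
\]
and these limits are a basis of the polynomials with values in $(\CC^2)^{\otimes n}$.
\end{theorem}

\Proof
By \eqref{data} a lift of a datum is found in two steps. First one solves
\begin{equation}
(2u-m\tau)^2=m^2\tau^2-4m\si+4D
\label{square}
\end{equation}
for a number $m$ and a polynomial $u$ of degree $\le1$, and one puts $w:=\si-u\tau$. The coefficient of $x^2$ in \eqref{square} says that the left-hand side of \eqref{rank1} is singular. Second one factorizes this matrix as a column times a row.

The right-hand side of \eqref{square} is a square precisely if its discriminant in $x$ vanishes. In this discriminant the terms with $m^4$ cancel, and it equals
\begin{equation}
\chi_\de(m)=16\Res(\de)\,m^3+\mbox{terms of lower degree in $m$}.
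\label{cubic}
\end{equation}
So near a nondegenerate datum there are at least one and at most six solutions $(m,u)$, and these are locally bounded. Given a solution for $\de$, we can choose zeros $m^{(j)}\to m$ of $\chi_{\de^{(j)}}$, and then the sign of the square root in \eqref{square} such that $u^{(j)}\to u$.

Now suppose that the pairs $(m,u)$ converge, and take any factorizations \eqref{rank1}. The matrices converge. If the limit has a nonzero entry, rescale such that the corresponding entry of the row equals 1. Then both factors converge. If the limit is zero, rescale such that both factors have the same norm, or, if one of them vanishes, such that the other has norm at most $1/j$. Then both tend to zero. This proves (a) and (b). Part (c) follows from Theorem \ref{thm:poly} and Proposition \ref{prop:E}.\qed

\bigskip
In the Koornwinder case the six solutions are the six choices of the pair $\{a,b\}$. If the arrow is a continuous path on which $(m,u)$ is chosen continuously, then no subsequence is needed in (b), since the set of limit points is connected and finite. As each limit is again a point of $\cP$, the nonsymmetric arrows can be composed.

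\section{Biorthogonality relations}
Let $p^*$ arise from $p$ by exchanging $r_+$ with $r_-$ and $s_+$ with $s_-$. This changes the sign of $\ep$, so it inverts $q$ and $t$. It leaves $u$, $w$, $D$, $L$ and the eigenvalues \eqref{eig} unchanged. For regular $p$ define $\cI$ on symmetric polynomials by $\cI(P_\mu)=\de_{\mu,0}$. For $f\in V_n(p)$ and $g\in V_n(p^*)$ put
\begin{equation}
\lan f,g\ran:=\cI\Big(\sum_{\pi\in S_n}\pi\big(f^{\sf T}\Omega\,g\big)\Big),\qquad
\Omega:=\bigotimes_{i=1}^n\bma1&0\\0&w(x_i)\ema\;
\prod_{i<j}\frac{x_i\lan t^{-1}\ran-x_j}{x_i-x_j}\,.
\label{form}
\end{equation}
Here $x_i\lan t^{-1}\ran=x_i+\ka^2D'(x_i)-2\ka\wt\ga y_i$, with the matrix $y$ taken at $p^*$. The argument of $\cI$ is an antisymmetric polynomial divided by the Vandermonde product, so it is a symmetric polynomial.

\begin{theorem}\label{thm:orth}
If $p$ is regular, then $\lan E_\la(p),E_\mu(p^*)\ran=0$ for $\la\ne\mu$. If moreover the datum is nondegenerate and the form $\cI(fg)$ on symmetric polynomials is nondegenerate, then $\lan E_\la(p),E_\la(p^*)\ran\ne0$.
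\end{theorem}

\Proof
Work first over $\overline\cK$, where both spaces consist of the functions on a power of the same conic. The coordinate \eqref{z} for $p^*$ is $z^{-1}$, and \eqref{abcd} for $p^*$ gives the inverses of $a,b,c,d$. So $E_\mu(p^*)$ is a multiple of $E_\mu^*$. Up to a constant,
\[
{\cal C}=\prod_i\frac{y_i-u(x_i)}{2y_i}\,\prod_{i<j}\frac{x_i\lan t^{-1}\ran-x_j}{x_i-x_j}\,.
\]
The first sum in \eqref{comp} takes the values $1$, $0$, $mw$ on $1$, $u+y$, $(u+y)^2$. The second basis vectors for $p$ and $p^*$ are $(u+y)/r_+$ and $(u+y)/r_-$. Hence summation of ${\cal C}fg$ over the sign changes in $W$ gives $f^{\sf T}\Omega g$, and the orthogonality is (C). It persists at $p$ by Proposition \ref{prop:E}(b), since $\cI$ is given by $\Pi_0$ and has no pole at $p$.

If $f=E_\la(p)$ were also orthogonal to $E_\la(p^*)$, then it would be orthogonal to all $g$. Multiplying $g$ by symmetric polynomials shows that the argument of $\cI$ in \eqref{form} vanishes for all $g$. The trace form of the field of rational functions over the symmetric ones is nondegenerate, so $f^{\sf T}\Omega=0$. But $\det\Omega\ne0$, because $\Res(\de)\ne0$ forces $w=\si-u\tau\ne0$. So $f=0$, a contradiction.\qed

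\section{The limit algebras}
Let $\cH(p)$ be the algebra of operators on $V_n(p)$ generated by
\begin{equation}
x_1,\ldots,x_n,\quad N,\quad J,\quad T_1,\ldots,T_{n-1},\quad M,\quad\xi_1,\ldots,\xi_n.
\label{gens}
\end{equation}
It contains $y_n=-u(x_n)J+\diag(r_-,r_+)N$ and, by \eqref{etan} and \eqref{rec}, the $\eta_i$. Wherever \eqref{z} and \eqref{abcd} apply, the formulas of section \ref{sec:vec} show that it is the double affine Hecke algebra acting on Laurent polynomials. Write $\cH$ for the algebra generated by \eqref{gens} over $\cK$.

First we show that the operators stay local in the limit. Put
\[
\Lambda_k(X,x):=\prod_{|j|\le k}\big(X-x\lan q^j\ran\big)\in\cA[X,x].
\]
This polynomial is monic in $X$, and by \eqref{z} it is antisymmetric in $X,x$.

\begin{lemma}\label{lem:local}
For each product $h$ of the generators \eqref{gens} there is a $k$ with the following property. For all $p\in\cP$ and $x\in\CC^n$ the value $(hf)(x)$ depends only on the class of $f(X_1,\ldots,X_n)$ modulo the polynomials $\prod_l\Lambda_k(X_i,x_l)$ $(i=1,\ldots,n)$.
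\end{lemma}

\Proof
Over $\overline\cK$ the operator $h$ is a finite sum, with rational coefficients, of substitutions $z_i\mapsto q^{j_i}z_{\pi(i)}^{\pm1}$. Take $k\ge\max|j_i|$. If $f$ is a multiple of one of the given polynomials, then $(hf)(x)=0$ for generic $x$. By Theorem \ref{thm:poly} this is a polynomial identity in $p$ and $x$.\qed

\bigskip
For $A=N,J,M$ put $A_n:=A$ and $A_i:=T_iA_{i+1}T_i^{-1}$. For $I\subset\{1,\ldots,n\}$ let $A_I$ be the product of the $A_i$ ($i\in I$) in increasing order. Consider the monomials
\begin{equation}
x^\al\,N_I\,J_{I'}\,T_\pi\,M_{I''}\,\xi^\be\qquad
\big(\al,\be\in\ZZ_{\ge0}^n;\ I,I',I''\subset\{1,\ldots,n\};\ \pi\in S_n\big).
\label{pbw}
\end{equation}

\begin{theorem}\label{thm:pbw}
The monomials \eqref{pbw} are a basis of $\cH$ over $\cK$. Fix all coordinates of $p$ except $\ka,\wt\ga$, such that the datum is nondegenerate and $q$ is either 1 or not a root of unity. Then the following holds for all $\ka$ outside a countable subset of $\CC\backslash\{0\}$.\\
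{\rm(a)}\quad The monomials \eqref{pbw} are a basis of $\cH(p)$.\\
{\rm(b)}\quad The structure constants of $\cH$ have no pole at $p$, and their values are those of $\cH(p)$.\\
{\rm(c)}\quad If the matrix coefficients of $h\in\cH$ have no pole at $p$, then the value of $h$ at $p$ lies in $\cH(p)$.
\end{theorem}

So $\cH(p)$ is a flat limit of the double affine Hecke algebra, and it does not depend on the way in which $p$ is approached. For $n=1$ the parameter $\ka$ is absent and nothing is excluded.

\medskip
\Proof
The main point is linear independence at $p$. Note that nondegeneracy implies that $w$, $\si$, $\si-v\tau$ and $\si^2-\tau^2D$ are nonzero polynomials.

Let $n=1$. We show that the operators $L^\be$ and $\cD L^\be$ ($\be\ge0$) are independent over $\CC[x]$. If $D=0$, then
\[
L=\ga\si\,\frac{d^2}{dx^2}+\tau\,\frac d{dx}\,,\qquad\cD=\ga v\,\frac{d^2}{dx^2}+\frac d{dx}\,.
\]
As $\si\ne v\tau$, the span of $L^{\be+1}$ and $\cD L^\be$ over $\CC(x)$ contains operators of orders $2\be+1$ and $2\be+2$, and the assertion follows. If $D\ne0$, then the points $x\lan q^j\ran$ ($j\in\ZZ$) are distinct for generic $x$, by the assumption on $q$. By \eqref{L} and \eqref{n=1} the pair $L^{\be+1},\cD L^\be$ arises from the pair $\nabla^\pm L^\be$ by a matrix with determinant $\pm(\si-v\tau)/(2y)\ne0$. Besides the points with $|j|\le\be$, the operator $\nabla^\pm L^\be$ involves only the point with $j=\pm(\be+1)$, and there its coefficient is nonzero because $\si\pm\tau y\ne0$. Again the assertion follows.

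The operators $\wt L^\be$ and $\cD^*\wt L^\be$ are independent as well. Indeed, by \eqref{M2} composition with $\cD$ on the right turns them into $\cD L^\be$ and $L^{\be+1}(mL+\ga-v_1)$. The last factor is nonzero, since $m=0$ implies $v_1^2=\ep^2\ne\ga^2$. Now replace $1,J$ in \eqref{pbw} by $\frac12(1\pm J)$. Each monomial then has one nonzero matrix entry. Those belonging to a given entry are, up to sign and factors $x^\al$ and $w$, the members of one of our two families. This proves independence for $n=1$.

Let $n$ be arbitrary and $\ka=0$. Then $T_i=\pm\sfs_i$, and up to sign the monomials are the operators $(h_1\otimes\cdots\otimes h_n)\pi$, where the $h_i$ are monomials for $n=1$. Suppose that $\sum_\pi A_\pi\pi=0$, with $A_\pi$ in the span of such tensor products. By Lemma \ref{lem:local} for $n=1$, the value $(A_\pi\pi f)(x)$ depends only on $\pi f$ modulo the polynomials $\Lambda_k(X_i,x_i)$. For generic $x$ the $\Lambda_k(\,\cdot\,,x_i)$ are pairwise coprime, so the resulting ideals for $f$ are comaximal for different $\pi$. The Chinese remainder theorem gives $A_\pi=0$ for each $\pi$. So the monomials are independent for $\ka=0$.

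Independence of finitely many monomials means that some minor of their matrix coefficients is nonzero, and such a minor lies in $\cA$. Each component of the curve $\wt\ga^2=1+\ka^2\ep^2$ has a point with $\ka=0$. So a given finite set of monomials is independent for all but finitely many $\ka$, and the whole set is independent for all but countably many $\ka$. In particular it is independent over $\cK$.

In the filtrations of (B) the elements $J_i$ and $T_\pi$ have degree 0, the $x_i$ and $N_i$ have degree $\le1$ in $z$, and the $\xi_i$ and $M_i$ have degree $\le1$ in $Y$. So the monomials with $|\al|+|I|\le k$ and $|I''|+|\be|\le l$ lie in the span of the $z^\la T_\pi Y^\mu$ with $|\la|\le k$, $|\mu|\le l$, $\pi\in W$. The two sets have equally many elements. Hence the monomials are a basis of $\cH$.

Finally let the monomials be independent at $p$, and expand an element $h$ as in (c). Cramer's rule, with a minor which is nonzero at $p$, shows that the coefficients have no pole at $p$. This proves (c). Applied to products of generators it proves (a) and (b).\qed

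\section{Limits to nonsymmetric Jacobi, Laguerre and Hermite polynomials}
As an example we take the points where all denominators vanish at once: $r_\pm=u_0=0$ and $\ga=\wt\ga=1$. Then $D=0$, $y=0$, $w=\si$, $s_+s_-=-\si_2$ and $T_i=\sfs_i$. By \eqref{M2} we have $\xi_n=-M^2$, so \eqref{etan} and \eqref{rec} express all $\xi_i,\eta_i$ in terms of $M$.

Let $\sfs_{jn}$ exchange the tensor factors $j$ and $n$. For $u_0=0$ and to first order in $r_\pm$, formula \eqref{Ti} gives $\wt B=B^{(n)}+\ka\sum_{j<n}(\varrho_jJ-J\varrho_j)$, where
\[
\varrho_j:=\ep\,\sfs_{jn}+\frac{y_j+y_n}{x_j-x_n}\,(1-\sfs_{jn}).
\]
Put $J_\pm:=\frac12(1\pm J)$, and let $\mathsf a$ and $\mathsf b$ be the lower and upper triangular parts of the matrix $N$. Then \eqref{M} yields
\begin{align*}
M=\bma0&\si\frac d{dx}+\tau\\-\frac d{dx}&0\ema^{(n)}
&+\ka\sum_{j<n}J_-\Big(s_+\sfs_{jn}+\frac{\mathsf a^{(j)}+\mathsf a^{(n)}}{x_j-x_n}(1-\sfs_{jn})\Big)J_+\\
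&+\ka\sum_{j<n}J_+\Big(s_-\sfs_{jn}-\frac{\mathsf b^{(j)}+\mathsf b^{(n)}}{x_j-x_n}(1-\sfs_{jn})\Big)J_-.
\end{align*}

For $n=1$, $\si=x^2-4$, $\tau=(\al+\be+2)x+2(\al-\be)$ and $s_\pm=\mp1$ we get $\eta_1=-2Y-(\al+\be+1)$, where $Y$ is the matrix operator for nonsymmetric Jacobi polynomials in \cite[\S7]{KB}. In the Hermite case $\si=1$, $\tau=-2x$, $s_\pm=0$, the two sums just replace $\partial/\partial x_n$ by the Dunkl operator of $S_n$ with multiplicity $\ka$. Then $\cH(p)$ is, for every $\ka$, the algebra of $2^n\times2^n$ matrices over the rational Cherednik algebra of $S_n$.

If $s_+=s_-$, then $p^*=p$ and $\Omega=\bigotimes_i\diag(1,\si(x_i))$. So for $\si=1-x^2$, $x$ or $1$ the form \eqref{form} is positive definite whenever $\cI$ is the usual Jacobi, Laguerre or Hermite integral.

\section{From the nonsymmetric scheme to functions of Bessel type}
In a limit to ($q$-)Bessel functions the degree tends to infinity, and the data $\de^{(j)}$ converge to a datum $\de$ which is in general neither regular nor nondegenerate. Assume that the $\de^{(j)}$ are regular and that \eqref{square} has a bounded sequence of solutions. The latter is the case if the polynomials $D$ are squares (take $m=0$), and also, by Hurwitz's theorem, if $\chi_\de$ is not constant. We mostly suppress the index $j$.

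Put $\nu:=|\ep|+|\tau_1|+|\si_2|^{1/2}$. This is positive by regularity, but it may tend to 0. By \eqref{square} we have $u_1=O(\nu)$, and so $w_2=O(\nu^2)$. Divide the diagonal entries of the matrix \eqref{rank1} by $\nu$ and the lower left entry by $\nu^2$, and factorize as in the proof of Theorem \ref{thm:arrows}. After passing to a subsequence we obtain lifts $p^{(j)}\to p$ for which $s_\pm/\nu$ and $\tau_1/\nu$ converge. Then $\ep/\nu$, $u_1/\nu$, $\si_2/\nu^2$ and $\om/\nu^2$ converge too.

Call a sequence of operators {\em admissible} if it is a linear combination, with convergent coefficients, of fixed products of the generators \eqref{gens} at $p^{(j)}$. By \eqref{etan} and \eqref{rec} the operators $\eta_i/\nu$ are admissible. Lemma \ref{lem:local} extends each product $h$ to entire functions $f$: divide $f$ by the monic polynomials given there and apply $h$ to the remainder. The remainder is given by Hermite's contour integral, so it depends continuously on $f$, $p$ and $x$. Hence admissible sequences preserve locally uniform convergence on $\CC^n$.

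Let $\mu^{(j)}$ be partitions with $n$ distinct nonzero parts, such that $\xi_i(\mu^{(j)})\to\zeta_i$ and $\eta_i(\mu^{(j)})/\nu\to\zeta_i'$. Since $Y_i^+Y_i^-=\om_+\om_-$, we have
\[
\eta_i^2=4\ep^2\xi_i^2+4\om\xi_i+(\ga\tau_1-\si_2)^2.
\]
So $\zeta_i'^{\,2}$ is a polynomial in $\zeta_i$, which is not identically zero by the choice of $\nu$. Therefore the following conditions, for $i\ne l$ and with the limit values of the parameters, exclude only a hypersurface of points $\zeta$:
\begin{equation}
\zeta_i\ne\zeta_l,\qquad
2\wt\ga(\zeta_i-\zeta_l)\ne\ka\nu(\pm\zeta_i'\pm\zeta_l'),\qquad
\zeta_i'\,\zeta_i\,(m\zeta_i+\ga-v_1)\ne0.
\label{gen}
\end{equation}

\begin{theorem}\label{thm:bessel}
Assume \eqref{gen}, and assume that suitable multiples of $P_{\mu^{(j)}}$ converge locally uniformly on $\CC^n$ to a function $\Phi\ne0$. Then for each $\pi\in W$ suitable multiples of $E_{\pi\mu^{(j)}}(p^{(j)})$ converge locally uniformly to an entire function $\Phi_\pi\ne0$. The $\Phi_\pi$ are joint eigenfunctions of the operators $\lim\xi_i$ and $\lim\eta_i/\nu$ with distinct joint eigenvalues, and $\Phi$ lies in their span.
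\end{theorem}

\Proof
Replacing $\mu^{(j)}$ by $\pi\mu^{(j)}$ permutes the eigenvalues of the $\xi_i$ and applies the signed permutation $\pi$ to those of the $\eta_i$. By \eqref{gen} the limits of the joint eigenvalues of $\xi_i,\eta_i/\nu$ are distinct. So, by Lagrange interpolation, the projections of the span of the $E_{\pi\mu^{(j)}}$ on the separate eigenlines are given by admissible sequences. Apply them to the multiples of $P_{\mu^{(j)}}$. The results converge, and their limits have sum $\Phi$. Thus the asserted nonzero limit exists for at least one $\pi$.

Suppose that it exists for $\la=\pi\mu^{(j)}$. We show that it exists for $\sfs_i\la$ ($1\le i\le n$). It suffices to find admissible $A$ and $A'$ such that $AE_\la$ is a multiple of $E_{\sfs_i\la}$ and $A'A$ acts on $E_\la$ by a scalar with nonzero limit. For $i<n$ put
\[
b_i:=\frac{\ka\,(\eta_i(\la)+\eta_{i+1}(\la))}{2(\xi_i(\la)-\xi_{i+1}(\la))}\,.
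\]
By (B) and \eqref{xieta} the coefficient of $E_\la$ in $T_iE_\la$ is $\ka\ep+b_i$. So we can take $A=S-b_i$ and $A'=S+b_i$. Their product $\wt\ga^2-b_i^2$ has a nonzero limit by \eqref{gen}.

For $i=n$ the operators $J$ and $M$ preserve the span of $E_\la$ and $E_{\sfs_n\la}$, by (B) and \eqref{etan}. On this plane, by \eqref{M2}, each linear combination of $J$, $M$ and $JM$ has a scalar square. This defines a quadratic form on $\CC^3$, whose limit is nondegenerate by \eqref{gen}. The operator $\eta_n/\nu$ is such a combination, and its limit is not isotropic. So there is a convergent sequence of vectors $A$ orthogonal to it, with a limit which is not isotropic. On the plane $A$ anticommutes with $\eta_n$, so it exchanges the two eigenlines, and we can take $A'=A$.

Since the $\sfs_i$ generate $W$, all $\Phi_\pi$ exist. The eigenvalue equations pass to the limit. So the $\Phi_\pi$ are independent, and the limit of each component of $P_{\mu^{(j)}}$ is a multiple of the corresponding $\Phi_\pi$.\qed

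\bigskip
For $n=1$ and the limit from Jacobi polynomials to Bessel functions we have $m=u=0$, $\si\to x$, $\tau\to\al+1$ and $\tau_1/\nu\to0$. By \eqref{etan} the limit of $\eta_1/\nu$ is an off-diagonal matrix whose entries are multiples of $x\,d/dx+\al+1$ and $d/dx$. After the substitution $x\mapsto x^2$ this is the vector form of the Dunkl operator in \cite[\S8]{KB}.

\end{document}
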